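# Hankel operators in arbitrary symmetric ideals: optimal trace inequalities and exact formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš and Zhang characterised the Hankel operators in the Dixmier class and estimated their power-invariant Dixmier traces up to unspecified constants. We characterise the Hankel operators in every symmetric quasi-Banach ideal, and we estimate every positive singular trace with optimal constants. We also show that the trace of $|H_{\bar f}|^p$ is given by an exact $L^p$-type formula in the symbol if and only if $p=2,4,6$.

## 1. Introduction

For $f\in H^2$, the Hankel operator $H_{\bar f}$ has the same singular values as the matrix $\Gamma_f=(\hat f(j+l+1))_{j,l\ge0}$. Put
$$s_A(t)=\inf\{\|A-R\|:\operatorname{rank}R\le t\},\qquad s_f=s_{\Gamma_f}.$$
We write $u^*$ for the decreasing rearrangement of $|u|$. Let $F_f$ be the rearrangement of $(1-|z|^2)^2f''$ with respect to $(1-|z|^2)^{-2}dA$ on the disc.

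### Known results

Engliš and Zhang [EZ], building on Peller [P] and Li and Russo, proved that $\Gamma_f\in\mathcal S^{\rm Dixm}$ if and only if $\int_0^tF_f=O(\log t)$. They also proved
$$\operatorname{dist}(\Gamma_f,\mathcal S_0^{\rm Dixm})\asymp\limsup_{t\to\infty}\frac1{\log t}\int_0^tF_f,\qquad \operatorname{tr}_\omega|\Gamma_f|\asymp\omega\text{-}\lim\frac1{\log t}\int_0^tF_f ,$$
the latter for dilation- and power-invariant $\omega$.

The strongest extension I know is due to Goffeng and Usachev [GU]. They treat $|\Gamma_f|^p$ in the Lorentz ideals $\mathcal M_\psi$ for which $\psi(t^\alpha)/\psi(t)$ converges for each $\alpha>1$ and $\|\psi'\|_q\le C\psi(e^{1/(q-1)})$ for $q>1$. Their traces are again power-invariant Dixmier traces. For these traces they obtain exact formulas when $p=2,4,6$, from the identity of Janson, Upmeier and Wallstén [JUW]:
$$\|\Gamma_f\|_p^p=\frac{c_p}{4\pi^2}\iint_{\mathbb T^2}\frac{|f(\zeta)-f(\eta)|^p}{|\zeta-\eta|^2}|d\zeta||d\eta|,\qquad (c_2,c_4,c_6)=(1,\tfrac12,\tfrac16).\tag{1}$$
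By [JUW], this particular identity fails for other $p$.

Both [EZ] and [GU] compute traces by extrapolating in the Schatten exponent, which is the source of their restrictions. Hytönen [H] recently estimated positive traces of commutators at the critical index in dimensions $d>1$. That setting excludes the circle.

### Notation

An *ideal* $\mathcal J$ means a complete symmetrically quasi-normed ideal of compact operators. Let $\mathcal J^\downarrow$ be the cone of nonincreasing $x:[0,\infty)\to[0,\infty)$ with $\operatorname{diag}(x(0),x(1),\dots)\in\mathcal J$. The quasi-norm and the trace of $x$ are those of this operator. For a function $u\ge0$ on a measure space and a trace $\varphi$, put $\varphi(u)=\varphi(u^*)$. For example,
$$\operatorname{tr}_\omega(u)=\omega\text{-}\lim\frac1{\log t}\int_0^tu^*.$$
A trace is *singular* if it vanishes on finite-rank operators. For positive traces this is automatic unless $\mathcal J\subset\mathcal S^1$.

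Call $\theta\in(0,1)$ *admissible* for $\mathcal J$ if
$$T_\theta x(t)=\Big(\frac1t\int_0^tx^\theta\Big)^{1/\theta},\qquad T_\theta x(0)=x(0),$$
is bounded on $\mathcal J^\downarrow$. Every ideal has admissible exponents. Every $\theta<1$ is admissible for Banach ideals and for $\mathcal S^{1,\infty}$ (Lemma 5).

Give the cylinder $(\mathbb R/2\pi\mathbb Z)\times(0,\infty)$ the measure $dx\,dy/y^2$. With $I=[x-y,x+y]$, define
$$D_kf(x,y)=y^k\sum_{n\ge1}n^k\hat f(n)e^{in(x+iy)},$$
$$O_{k,q}f(x,y)=\inf_{\deg P<k}\Big(\frac1{|I|}\int_I|f(e^{iv})-P(v)|^q\,dv\Big)^{1/q},\qquad O_k=O_{k,2},$$
$$\Omega_pf(x,y)=\Big(\frac1{|I|^2}\iint_{I\times I}|f(e^{iu})-f(e^{iv})|^p\,du\,dv\Big)^{1/p}.$$

### New results

Throughout, $0<p<\infty$, $k$ is an integer with $kp>1$, and $f\in BMOA$.

**Theorem 1 (all ideals).** *With constants depending only on $p$ and $k$,*
$$\sum_{j<n}s_f(j)^p\asymp\int_0^n(O_kf)^*(t)^p\,dt\qquad\text{for every }n\ge1.\tag{2}$$
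*If $\theta$ is admissible for $\mathcal J$ and $k\theta p>1$, then $|\Gamma_f|^p\in\mathcal J$ if and only if $((O_kf)^*)^p\in\mathcal J^\downarrow$, with equivalent quasi-norms.*

So the equivalence holds at each $n$, before any limit is taken. It covers every $\mathcal M_\psi$, with constants independent of $\psi$.

Let $a_{p,k}$ and $b_{p,k}$ be the infimum and supremum of $\|\Gamma_g\|_p^p/\|D_kg\|_p^p$ over nonconstant analytic polynomials $g$. By Peller's theorem they are positive and finite.

**Theorem 2 (all traces, optimal constants).**

*(a) Let $\theta$ be admissible for $\mathcal J$, with $k\theta p>1$. For every positive singular trace $\varphi$ on $\mathcal J$, if $|\Gamma_f|^p\in\mathcal J$, then*
$$a_{p,k}\,\varphi(|D_kf|^p)\le\varphi(|\Gamma_f|^p)\le b_{p,k}\,\varphi(|D_kf|^p).$$

*(b) For each individual nonzero positive trace on $\mathcal S^{1,\infty}$, both constants are best possible.*

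**Corollary 3.** *Put $b=b_{1,2}$. Then $a_{1,2}=\frac18$ and $\frac1{2\pi}\le b\le\frac1\pi$. If $\mathcal J$ is a Banach ideal or $\mathcal S^{1,\infty}$, $\varphi$ is a positive singular trace on $\mathcal J$, and $\Gamma_f\in\mathcal J$, then*
$$\tfrac18\,\varphi(F_f)\le\varphi(|\Gamma_f|)\le b\,\varphi(F_f).\tag{3}$$
*For $\Gamma_f\in\mathcal S^{\rm Dixm}$,*
$$\frac18\limsup_{t\to\infty}\frac1{\log t}\int_0^tF_f\le\operatorname{dist}(\Gamma_f,\mathcal S_0^{\rm Dixm})\le b\limsup_{t\to\infty}\frac1{\log t}\int_0^tF_f.\tag{4}$$
*Both constants are optimal in (4), and in (3) for each Dixmier trace.*

I do not determine the numerical value of $b$.

Call a function $N$ on a complex vector space an *$L^p$-functional* if for each pair $f,g$ there is a finite positive measure $\nu$ on the unit sphere of $\mathbb C^2$ with
$$N(\alpha f+\beta g)=\int|\alpha u+\beta v|^p\,d\nu(u,v)\qquad(\alpha,\beta\in\mathbb C).\tag{5}$$
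This class contains every functional $\varphi(|Lf|^p)$ with $L$ complex-linear. To see this, put $U=(Lf,Lg)$ and apply Lemma 6(ii) and the Riesz theorem to $h\mapsto\varphi(|U|^ph(U/|U|))$. In the same way, it contains every generalised limit of bounded expressions $\int|L_tf|^{p(t)}d\mu_t$ with $L_t$ linear and $p(t)\to p$. So it contains the four symbol quantities of [EZ, Theorem 2], and limits of integral means of the kind proposed in [EZ, §7.3].

**Theorem 4 (exact formulas).**

*(a) Let $p\in\{2,4,6\}$, and let $\theta>1/p$ be admissible for $\mathcal J$. For every positive singular trace $\varphi$ on $\mathcal J$, if $|\Gamma_f|^p\in\mathcal J$, then*
$$\varphi(|\Gamma_f|^p)=\frac{3c_p}{4\pi^2}\,\varphi\big((\Omega_pf)^p\big).$$
*This is an $L^p$-functional of $f$.*

*(b) For every other $p>0$ there is $\kappa_p>1$ with the following property. Let $\varphi\neq0$ be a positive trace on $\mathcal S^{1,\infty}$, and let $N$ be an $L^p$-functional on $\{f:\Gamma_f\in\mathcal S^{p,\infty}\}$. If $N(f)\le\varphi(|\Gamma_f|^p)\le\kappa N(f)$ for all such $f$, then $\kappa\ge\kappa_p$.*

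In particular, no formula of this kind gives $\operatorname{tr}_\omega|H_{\bar f}|$, whatever $\omega$ is.

The main tool is Proposition 9, which transfers Schatten-norm inequalities to positive traces with no loss in the constant.

## 2. Preliminaries

We use the following classical facts. For the first three see [P, Chapters 1, 4, 6 and Appendix 2]. For the last see [M].

**Nehari–Fefferman.** We have $\|\Gamma_h\|\lesssim\|h\|_{BMO}$, with equivalence for holomorphic $h$. Since $BMOA$ embeds in the Bloch space, $\|D_kf\|_\infty+F_f(0)\lesssim\|\Gamma_f\|$.

**Peller, and also Semmes for $r<1$.** Let $0<r<\infty$, and let $u_n$, $n\ge0$, be the smooth Littlewood–Paley pieces of $f-f(0)$. Then $\|\Gamma_f\|_r^r\asymp\sum2^n\|u_n\|_r^r$. This is comparable to $\|D_kf\|_r^r$ if $kr>1$, and it dominates $\|F_f\|_r^r$ if $r>\frac12$. For arbitrary symbols, $\|\Gamma_h\|_r\lesssim\|h\|_{B^{1/r}_{rr}}$.

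**Adamyan–Arov–Krein.** For each $n$ there is a rational function $g_n$ with $\operatorname{rank}\Gamma_{g_n}\le n$ and $\|\Gamma_{f-g_n}\|=s_f(n)$. Rational functions always have their poles outside the closed disc.

**Wavelets.** There are compactly supported orthogonal wavelets with any prescribed finite smoothness and number of vanishing moments. Index them by dyadic intervals $Q\subset[0,2\pi)$, normalised by $\|\psi_Q\|_{L^2(\mathbb R)}^2=|Q|$. Their periodisations $\tilde\psi_Q$, together with $1$, form an orthogonal basis of $L^2(\mathbb T)$, and
$$\Big\|\sum a_Q\tilde\psi_Q\Big\|_{BMO}^2\lesssim\sup_Q\frac1{|Q|}\sum_{Q'\subset Q}|Q'||a_{Q'}|^2 .$$
For sufficiently smooth wavelets, the $\tilde\psi_Q$ are uniformly bounded in $B^{1/r}_{rr}$.

**Lemma 5.** *Every ideal has admissible exponents. For Banach ideals and for $\mathcal S^{1,\infty}$, every $\theta<1$ is admissible.*

*Proof.* By the Aoki–Rolewicz theorem, $\|\sum A_i\|^\gamma\lesssim\sum\|A_i\|^\gamma$ for some $\gamma\in(0,1]$, with $\gamma=1$ in the Banach case. Hence $\|x(2^{-j}\cdot)\|\lesssim2^{j/\gamma}\|x\|$. Let $\theta<\gamma$ and $1/\gamma<\beta<1/\theta$. By Hölder's inequality,
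$$T_\theta x(t)\le\Big(\sum_{j\ge1}2^{-j}x(2^{-j}t)^\theta\Big)^{1/\theta}\lesssim\sum_{j\ge1}2^{-j\beta}x(2^{-j}t).$$
The last series converges in $\mathcal J$, with quasi-norm $\lesssim\|x\|$. For $\mathcal S^{1,\infty}$, use $T_\theta\frac1{1+t}\lesssim\frac1{1+t}$. ∎

We will repeatedly use an elementary observation. If $x(t+t')\le y(t)+z(t')$ for all $t,t'$, then for $0<\delta<\frac12$,
$$x(t)^p\le(1+\delta)\,y((1-\delta)t)^p+C_{\delta,p}\,z(\delta t)^p.\tag{6}$$

**Lemma 6.** *Let $\varphi$ be a positive singular trace on $\mathcal J$.*

*(i) For $x\in\mathcal J^\downarrow$ and $0<\alpha<\beta$,*
$$\varphi(x(\alpha\,\cdot))=\frac{\varphi(x)}\alpha,\qquad\varphi\Big(t\mapsto\frac1t\int_{\alpha t}^{\beta t}x\Big)=\varphi(x)\log\frac\beta\alpha .$$

*(ii) $\varphi$ is additive on functions $u\ge0$ with $u^*\in\mathcal J^\downarrow$.*

*(iii) For operators or functions, $\varphi(|A+B|^p)\le(1+\varepsilon)\varphi(|A|^p)+C_{\varepsilon,p}\varphi(|B|^p)$.*

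*Proof.* (i) Repeating each term of a sequence $N$ times multiplies its trace by $N$. Inserting or deleting finitely many terms does not change the trace. Since $x(\lceil n/N\rceil)\le x(n/N)\le x(\lfloor n/N\rfloor)$, the first formula holds for $\alpha=1/N$. It follows for rational $\alpha$, and then for all $\alpha$ by monotonicity. For the second formula, bound $\int_\alpha^\beta x(\lambda t)\,d\lambda$ by upper and lower Riemann sums.

(ii) The standard inequalities $\int_0^t(u+v)^*\le\int_0^t(u^*+v^*)\le\int_0^{2t}(u+v)^*$ give
$$\int_{2t}^{Kt}(u+v)^*\le\int_t^{Kt}(u^*+v^*)\le\int_t^{2Kt}(u+v)^*.$$
Divide by $t\log K$, apply (i), and let $K\to\infty$.

(iii) Combine (6) and (i). ∎

## 3. Transference

An *$r$-gauge* assigns to each $f\in BMOA$ a nonincreasing function $\ell_f\ge0$ on $[0,\infty)$ such that
$$\ell_{f\pm h}(t+t')\le\ell_f(t)+\ell_h(t'),\qquad\ell_f(0)\le C\|\Gamma_f\|,\qquad\|\ell_g\|_r\le C\|\Gamma_g\|_r\ \text{ for rational }g.$$

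**Lemma 7.** *The following are $r$-gauges:*

- *$s_f$, for all $r>0$;*
- *$F_f$, for $r>\frac12$;*
- *$(D_kf)^*$ and $(O_{k,q}f)^*$ with $1\le q<\infty$, for $kr>1$;*
- *$(\Omega_pf)^*$ with $p\ge1$, for $r>1$.*

*Proof.* The first axiom follows from sublinearity. In view of §2 and the bound $\Omega_p\le2O_{1,p}$, only the two estimates for $O_{k,q}$ remain. These are of classical type (compare [D]).

The John–Nirenberg inequality gives the $L^\infty$ bound. It also controls the region $y>1$, which has finite measure.

For the $L^r$ bound we may assume $q\ge r$. Let $u_n$ be the Littlewood–Paley pieces of $g$, and put $\alpha_n=2^{n/r}\|u_n\|_r$. The Bernstein and Plancherel–Pólya inequalities give
$$\sum_J\sup_J|u_n^{(j)}|^r\lesssim2^{njr}\alpha_n^r\qquad(j=0,k),$$
where $J$ runs over the $2^n$ dyadic arcs. Let $2^{-m-1}<y\le2^{-m}$. For $n\le m$, Taylor's formula gives $O_{k,q}u_n\lesssim y^k\sup_I|u_n^{(k)}|$. For $n>m$, taking $P=0$ gives
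$$O_{k,q}u_n\lesssim2^{(m-n)/q}\Big(\sum_{J\cap I\ne\emptyset}\sup_J|u_n|^r\Big)^{1/r}.$$
Integrating, the $L^r$ norm of $O_{k,q}u_n$ on this strip is $\lesssim2^{-\delta|m-n|}\alpha_n$, where $\delta=\min(k-\frac1r,\frac1q)>0$. Summing over $n$ and $m$ gives $\|O_{k,q}g\|_r^r\lesssim\sum\alpha_n^r$. ∎

Put $\sigma(t)=(t^{-1}\int_0^ts_f^r)^{1/r}$ and $\sigma(0)=s_f(0)$. Then $\sigma\ge s_f$, $\sigma$ is nonincreasing, and $t^{1/r}\sigma(t)$ is nondecreasing.

Part (a) of the next lemma follows Peller's use of rational approximation in [P, Chapter 6]. Part (b) controls integrals over windows $[m,n]$, in the spirit of the uniform submajorisation of Kalton and Sukochev [KS].

**Lemma 8.** *Let $\ell$ be an $r$-gauge.*

*(a) We have $\int_0^t\ell_f^r\lesssim\int_0^ts_f^r$ for all $t>0$. Hence $\ell_f\lesssim\sigma$.*

*(b) Let $p>r$ and let $1\le m<n$ be integers. Put $g=g_n-g_m$ and $\Delta=m\sigma(m)^p+n\sigma(n)^p$. Then*
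$$\int_m^n\ell_f^p\le(1+\varepsilon)\|\ell_g\|_p^p+C_\varepsilon\Delta,\qquad\|\ell_g\|_p^p\le(1+\varepsilon)\int_m^n\ell_f^p+C_\varepsilon\Delta,$$
*where $C_\varepsilon$ does not depend on $f,m,n$.*

*Proof.* We have $s_{g_n}\le2s_f$ on $[0,n)$, and $s_{g_n}=0$ on $[n,\infty)$. Therefore
$$\|\ell_{g_n}\|_r\lesssim n^{1/r}\sigma(n),\qquad\ell_{g_n}(t)\lesssim(n/t)^{1/r}\sigma(n),\qquad\ell_{f-g_n}(0)\lesssim s_f(n).\tag{7}$$

(a) For $t\ge1$, integrate the $r$-th power of $\ell_f\le\ell_{g_n}+Cs_f(n)$ with $n=\lceil t\rceil$. For $t<1$, use $\ell_f\lesssim s_f(0)$.

(b) Put $h=f-g=g_m+(f-g_n)$. By (7),
$$\ell_h(t)\lesssim(m/t)^{1/r}\sigma(m)+\sigma(n).$$
Since $p>r$, this gives $\int_m^n\ell_h(\delta t)^p\,dt\le C_\delta\Delta$. Apply (6) to $f=g+h$ and integrate over $[m,n]$. For small $\delta$ this gives the first inequality.

Next apply (6) to $g=f-h$ and integrate over $[2m,n]$, if this interval is nonempty. This bounds that part of $\|\ell_g\|_p^p$ as required. On $[0,2m]$ we have $\ell_g\lesssim\|\Gamma_g\|\le2s_f(m)$. On $[n,\infty)$ we have
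$$\ell_g(t)\le\ell_{g_n}(t/2)+\ell_{g_m}(t/2)\lesssim(n/t)^{1/r}\sigma(n).$$
These two ranges contribute $O(\Delta)$. ∎

**Proposition 9.** *Let $\theta$ be admissible for $\mathcal J$, let $r=\theta p$, and let $\ell,\ell'$ be $r$-gauges. Suppose that for every $\varepsilon>0$ and all analytic polynomials $g$,*
$$\|\ell_g\|_p^p\le B\|\ell'_g\|_p^p+\varepsilon\|\Gamma_g\|_p^p+C_\varepsilon\|\Gamma_g\|^p.\tag{8}$$
*If $|\Gamma_f|^p\in\mathcal J$, then $\ell_f^p,(\ell_f')^p\in\mathcal J^\downarrow$, and every positive singular trace satisfies*
$$\varphi(\ell_f^p)\le B\,\varphi((\ell_f')^p).$$

*Proof.* We have $\sigma^p=T_\theta(s_f^p)\in\mathcal J^\downarrow$, so membership follows from Lemma 8(a).

The Taylor polynomials $h_N$ of a rational $g$ satisfy $\|\Gamma_{g-h_N}\|_r\to0$. Hence each gauge of $g-h_N$ tends to $0$ in $L^r\cap L^\infty\subset L^p$. By (6), inequality (8) extends to rational functions.

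Apply it to $g=g_{Km}-g_m$, where $K\ge2$ is an integer. Here $\|\Gamma_g\|^p\le2^p\Delta$. Lemma 8(b), applied to $\ell$, $\ell'$ and $s$, gives for every $m\ge1$
$$\frac1m\int_m^{Km}\ell_f^p\le\frac{(1+\varepsilon)^2}m\int_m^{Km}\big(B(\ell_f')^p+\varepsilon s_f^p\big)+C'_\varepsilon\big(\sigma(m)^p+K\sigma(Km)^p\big).$$
The constant $C'_\varepsilon$ is independent of $K$. Apply $\varphi$ to these sequences in $m$. By Lemma 6(i),
$$\varphi(\ell_f^p)\le(1+\varepsilon)^2\big(B\varphi((\ell'_f)^p)+\varepsilon\varphi(s_f^p)\big)+\frac{2C'_\varepsilon\varphi(\sigma^p)}{\log K}.$$
Let $K\to\infty$, and then $\varepsilon\to0$. ∎

**Proof of Theorem 2(a).** Apply Proposition 9 to $s_f$ and $(D_kf)^*$, in both orders. ∎

**Proof of Theorem 4(a).** For $d>0$,
$$\int_{d/2}^\infty\frac{2y-d}{4y^4}\,dy=\frac1{3d^2},\qquad\sum_{n\in\mathbb Z}\frac1{(d+2\pi n)^2}=\frac1{|e^{id}-1|^2}.$$
By Fubini's theorem, $\|\Omega_pg\|_p^p$ is one third of the double integral in (1). Thus $\|\Gamma_g\|_p^p=\frac{3c_p}{4\pi^2}\|\Omega_pg\|_p^p$. Now apply Proposition 9 in both orders. The representation (5) follows by the Riesz argument in §1, with the average over $I\times I$ taken before applying $\varphi$. ∎

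## 4. Proof of Theorem 1

The inequality $\gtrsim$ in (2) is Lemma 8(a) with $r=p$.

We prove the inequality $\lesssim$ for all $k\ge1$ and $0<p\le1$. This suffices. Indeed, by concavity the case $p=1$ extends from integers $n$ to all real upper limits, and Hardy–Littlewood–Pólya majorisation then gives every $p>1$.

Choose wavelets that annihilate polynomials of degree less than $k$ and are smooth enough that $\sup_Q\|\Gamma_{\tilde\psi_Q}\|_p<\infty$. Write $f=f(0)+\sum a_Q\tilde\psi_Q$, and set
$$\beta_Q^2=\frac1{|Q|}\sum_{Q'\subset Q}|Q'||a_{Q'}|^2.$$
For a large fixed $\Lambda$, put $W_Q=Q\times[\Lambda|Q|,2\Lambda|Q|)$. If $(x,y)\in W_Q$, then $I$ contains the supports of all $\psi_{Q'}$ with $Q'\subset Q$. Bessel's inequality in $L^2(\mathbb R)$, applied to $(f(e^{iv})-P(v))1_I(v)$, gives $\beta_Q\lesssim O_kf(x,y)$. The sets $W_Q$ are disjoint and each has measure $1/(2\Lambda)$. Hence
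$$\beta^*(t)\lesssim(O_kf)^*(t/2\Lambda).\tag{9}$$

Let $\lambda=\beta^*(n)$ and $g=\sum_{\beta_Q>\lambda}a_Q\tilde\psi_Q$. This sum has at most $n$ terms, and $|a_Q|\le\beta_Q$. The $p$-triangle inequality gives $\|\Gamma_g\|_p^p\lesssim\int_0^n(\beta^*)^p$.

Fix a dyadic interval $Q_0$. Let $R_i$ be the maximal dyadic intervals in $Q_0$ with $\beta_{R_i}\le\lambda$. They are disjoint, so
$$\sum_{Q\subset Q_0,\ \beta_Q\le\lambda}|Q||a_Q|^2\le\sum_i|R_i|\beta_{R_i}^2\le\lambda^2|Q_0|.$$
Thus $\|\Gamma_{f-g}\|\lesssim\|f-g\|_{BMO}\lesssim\lambda$. Together with (9), this gives
$$\sum_{j<n}s_f(j)^p\lesssim\|\Gamma_g\|_p^p+n\lambda^p\lesssim\int_0^n(\beta^*)^p\lesssim\int_0^n((O_kf)^*)^p .$$
This proves (2).

For the statement about ideals, use (2) and Lemma 8(a) with exponent $\theta p$. Put $x=((O_kf)^*)^p$. At the nonnegative integers we get $s_f^p\lesssim T_\theta x$ and $x\lesssim T_\theta(s_f^p)$. Admissibility finishes the proof. ∎

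**Remark.** One cannot use $F_f$ in Theorem 1. Take $f=\sum_{n\ge1}z^{2^n}/n$, for which $F_f(t)\lesssim1/\log t$. For $v$ supported in $[0,2^N)$, the terms with $n>N$ contribute to disjoint sets of rows of $\Gamma_fv$. So $\|\Gamma_fv\|^2\ge\|v\|^2\sum_{n>N}n^{-2}$, and $s_f(t)\gtrsim(\log t)^{-1/2}$.

## 5. Optimality

Let $\varphi\ne0$ be a positive trace on $\mathcal S^{1,\infty}$, and let $M\ge2$ be an integer. Let $h_M$ be a function taking the value $M^{-m}$ on a set of measure $M^m$, for $m=1,2,\dots$. Since $h_M^*(t)\asymp_M(1+t)^{-1}$, the number $\lambda_M=\varphi(h_M)$ lies in $(0,\infty)$.

If $v\ge0$ is bounded and its support has finite measure, then
$$\varphi(h_M\otimes v)=\lambda_M\int v.\tag{10}$$
For indicators this is Lemma 6(i). The general case follows by additivity and monotonicity.

For a polynomial $g$ with $g(0)=0$, define
$$E_Mg(z)=\sum_{m\ge1}\gamma_m\,g(z^{M^m}),\qquad\gamma_m=M^{-m/p}.$$

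**Lemma 10.** *For large $M$ we have $\Gamma_{E_Mg}\in\mathcal S^{p,\infty}$. As $M\to\infty$, uniformly in $\varphi$,*
$$\lambda_M^{-1}\varphi(|\Gamma_{E_Mg}|^p)\to\|\Gamma_g\|_p^p,\qquad\lambda_M^{-1}\varphi(|D_kE_Mg|^p)\to\|D_kg\|_p^p.$$

*Proof.* The constants below depend only on $g,p,k$.

*The operator.* Splitting the indices into residue classes modulo $N$ gives
$$\Gamma_{g(z^N)}\cong\Gamma_g\otimes U_N,\tag{11}$$
where $U_N$ is the $N\times N$ flip permutation. Put $A_m=\Gamma_{g(z^{M^m})}$. By (10) and (11),
$$\varphi\Big(\Big|\bigoplus\gamma_mA_m\Big|^p\Big)=\lambda_M\|\Gamma_g\|_p^p.$$

Let $d=\deg g$ and $M>2d$. Let $Q_m$ be the projection onto the coordinates $j<dM^{m-1}$, and put $P_m=Q_{m+1}-Q_m$. Then $A_m=Q_{m+1}A_mQ_{m+1}$ and $Q_mA_mQ_m=0$. Hence
$$A_m=B_m+R_m+R_m^t,\qquad B_m=P_mA_mP_m,\quad R_m=Q_mA_mP_m.$$
The $P_m$ are mutually orthogonal, so $\sum\gamma_mB_m$ and $\bigoplus\gamma_mB_m$ have the same singular values.

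Let $R$ be either $\sum\gamma_mR_m$ or $\bigoplus\gamma_mR_m$. Its first $m$ terms have total rank at most $2dM^{m-1}$, and the remainder has norm $\lesssim\gamma_{m+1}$. Thus $s_R(t)^p\lesssim h_M^*(Mt/2d)$, and $\varphi(|R|^p)\lesssim\lambda_M/M$.

By Lemma 6(iii), adding or removing $R+R^t$ does not affect the limit of the normalised trace. We may therefore pass from $\bigoplus\gamma_mA_m$ to $\bigoplus\gamma_mB_m$, and then to $\Gamma_{E_Mg}=\sum\gamma_mA_m$. This proves the membership and the first limit.

*The symbol.* Put $u=D_kg$, so that $|u|\lesssim y^ke^{-y}$ and
$$D_kE_Mg(x,y)=\sum_{m\ge1}\gamma_mu(M^mx,M^my).$$
Let $S_m=\{M^{-m-1/2}<y\le M^{-m+1/2}\}$. Dilation by $M^m$ maps $S_m$ onto $S_0$. It is $M^m$-to-one and locally preserves measure. The complement of $\bigcup_{m\ge1}S_m$ has finite measure, so it does not affect $\varphi$.

On each $S_m$ keep only the $m$-th term. By (10), the $p$-th power of the modulus of the resulting function has trace $\lambda_M\int_{S_0}|u|^p$. The integral tends to $\|u\|_p^p$.

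The other terms on $S_m$ are bounded in total by $\gamma_me(M^my)$, where
$$e(y)=Cy^{1/p}\sum_{l\in\mathbb Z\setminus\{0\}}(M^ly)^\delta\exp(-M^ly),\qquad\delta=k-\tfrac1p>0.$$
Since $t^\delta\exp(-t)\lesssim\min(t,1/t)^\delta$, we have $e(y)\lesssim y^{1/p}M^{-\delta/2}$ on $S_0$. By (10), the $p$-th power of the error has trace $\lesssim\lambda_MM^{-\delta p/2}\log M$. Lemma 6(iii) completes the proof. ∎

**Proof of Theorem 2(b).** By Lemma 10, every ratio $\|\Gamma_g\|_p^p/\|D_kg\|_p^p$ is a limit of ratios $\varphi(|\Gamma_f|^p)/\varphi(|D_kf|^p)$. ∎

**Proof of Corollary 3.**

*The constants.* The two Schatten-norm bounds go back to Bonsall and Walsh [BW]. We derive the form we need. Given weights $w_n\sim cn^2$, put $G_g(z)=\sum_{n\ge1} w_n\hat g(n)z^{n-1}$. A change of variables gives, for polynomials $g$,
$$\frac1N\int_{\mathbb D}|G_{g(z^N)}|\,dA=\iint\Big|\sum_n\frac{w_{Nn}}{N^2}\hat g(n)e^{in(x+iy)}\Big|e^{-y/N}dx\,dy\longrightarrow c\|D_2g\|_1.\tag{12}$$

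First take $w_n=n(n+1)$. Then
$$\Gamma_g=\frac1\pi\int_{\mathbb D}G_g(z)\,(1-|z|^2)(\bar z^{\,j+l})_{j,l}\,dA .$$
The matrices $(1-|z|^2)(\bar z^{\,j+l})$ have trace norm $1$, so $\|\Gamma_g\|_1\le\frac1\pi\int|G_g|\,dA$. By (11) and (12), $b\le\frac1\pi$. The choice $g=z$ gives $b\ge\frac1{2\pi}$.

Next take $w_n=\sum_{j=1}^n\sqrt{j(n+1-j)}\sim\frac\pi8n^2$. Then $G_g$ is the image of $\Gamma_g$ under
$$(t_{jl})\mapsto\sum_{j,l} t_{jl}\sqrt{(j+1)(l+1)}\,z^{j+l}.$$
This map sends a rank-one matrix of norm $1$ to a product of two functions, each of $L^2(dA)$-norm $\sqrt\pi$. So $\int|G_g|\,dA\le\pi\|\Gamma_g\|_1$. By (11) and (12), $a_{1,2}\ge\frac18$.

For $g=(1-\rho^2)z/(1-\rho z)$ with $0<\rho<1$ we have $\|\Gamma_g\|_1=1$. Rescaling by $\log(1/\rho)$ and using Fatou's lemma,
$$\liminf_{\rho\to1}\|D_2g\|_1\ge\int_0^\infty\!\!\int_{\mathbb R}\frac{4\,dx\,dy}{(x^2+(1+y)^2)^{3/2}}=8.$$
Approximating by Taylor polynomials gives $a_{1,2}=\frac18$.

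*Passing to $F_f$.* With $z=e^{i(x+iy)}$ and $\mathcal R=z\,d/dz$,
$$\|F_g\|_1=\iint|\mathcal R^2g-\mathcal Rg|\,dx\,dy,\qquad\|D_2g\|_1=\iint|\mathcal R^2g|\,dx\,dy.$$
Also $\iint|\mathcal Rg|^2dx\,dy=\pi\|\Gamma_g\|_2^2$ and $|\hat g(n)|\le\|\Gamma_g\|$. Splitting at $y=\delta$ gives
$$\iint|\mathcal Rg|\,dx\,dy\le C\sqrt\delta\,\|\Gamma_g\|_1+C_\delta\|\Gamma_g\|.$$
Proposition 9, applied in both orders, yields $\varphi(F_f)=\varphi(|D_2f|)$. So (3) and its optimality follow from Theorem 2.

*The distance.* For $x\in(\mathcal S^{\rm Dixm})^\downarrow$,
$$\limsup_{t\to\infty}\frac1{\log t}\int_0^tx=\max_\omega\operatorname{tr}_\omega(x),$$
where $\omega$ runs over dilation-invariant limits. To attain the maximum, choose $t_j\ge e^j$ along which the limsup is approached. Take a weak-$*$ cluster point of the means $v\mapsto\frac1{\log j}\int_{t_j}^{jt_j}v(t)\frac{dt}t$. This works because $\int_0^tx$ increases and $\log(jt_j)/\log t_j\to1$.

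For $x=s_f$ the limsup equals the distance in (4); see [EZ, §3]. So (4) follows by maximising (3) over $\omega$. Its optimality follows from the uniformity in Lemma 10. ∎

## 6. Proof of Theorem 4(b)

**Proposition 11.** *If $p\notin\{2,4,6\}$, there are rational functions $f_1,f_2$, vanishing at $0$, such that $\|\Gamma_{\alpha f_1+\beta f_2}\|_p^p$ has no representation (5).*

Together with (1), this shows that the Hankel operators in $\mathcal S^p$ embed complex-linearly and isometrically in an $L^p$ space exactly when $p=2,4,6$.

*Proof.* **Case 1: $p=2m$ with $m\ge4$ an integer.** Take $f_1=z$ and $f_2=z^2$. If $\beta=1$ and $|\alpha|=2\sinh\tau$, the nonzero singular values are $e^{\pm\tau}$. Hence
$$\|\Gamma_{\alpha z+z^2}\|_{2m}^{2m}=2\cosh2m\tau=\sum_{j=0}^m\frac{2m}{m+j}\binom{m+j}{2j}|\alpha|^{2j}.$$
Suppose (5) holds. Averaging over $\arg\alpha$ and comparing coefficients gives
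$$\mu_j:=\int|u|^{2j}|v|^{2m-2j}d\nu=\frac{2m}{m+j}\binom{m+j}{2j}\binom mj^{-2}.$$
The matrix $(\mu_{i+j})_{i,j=0}^2$ is a Gram matrix, so it is positive semidefinite. This fails for every $m\ge4$:

- For $m=4$, $(\mu_0,\dots,\mu_4)=(2,1,\frac59,\frac12,1)$, and the determinant is $-\frac7{1458}$.
- For $m=5$, $(\mu_0,\dots,\mu_4)=(2,1,\frac12,\frac7{20},\frac25)$, and the determinant is $-\frac1{50}$.
- For $m\ge6$, $\mu_0\mu_2-\mu_1^2=\frac{2(m+1)}{3(m-1)}-1<0$.

**Case 2: $p$ is not an even integer.** We use a Fourier-analytic test of the kind developed by Koldobsky [K]. Put $d=\lfloor p\rfloor+1$ and fix $q\in(p+1,d+1)$. Then $d<q<p+2$.

*An expansion.* Take $f_1=z$ and $f_2=z/(2-\sqrt2z)$. Their Hankel matrices are the projections onto two unit vectors with inner product $1/\sqrt2$. So the two singular values $s_0\ge s_1$ of $\Gamma_{f_1+\zeta f_2}$ satisfy
$$s_0^2+s_1^2=1+\operatorname{Re}\zeta+|\zeta|^2,\qquad s_0s_1=|\zeta|/2.$$
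Near $\zeta=0$, $s_0$ is real-analytic and equals $1+\frac12\operatorname{Re}\zeta+O(|\zeta|^2)$. Therefore
$$S(\zeta):=s_0^p+s_1^p=P(\zeta)+2^{-p}|\zeta|^p-2^{-p-1}p\,|\zeta|^p\operatorname{Re}\zeta+O(|\zeta|^q),\tag{13}$$
where $P$ is a polynomial in $\zeta,\bar\zeta$ of degree at most $d$. The error bound holds on all of $\mathbb C$, because every other term is $O(|\zeta|^{p+1})$ at infinity.

*A test function.* Choose a smooth $\phi\ge0$, not identically zero, radial about the point $1$ and supported in $|w-1|<\frac12$. Away from the origin, the planar Fourier transform of $|\zeta|^p$ is $c|\xi|^{-p-2}$. Here $c\neq0$ because $p$ is not even. Define $\chi$ by $\hat\chi=c^{-1}|\xi|^{p+2}\hat\phi$.

The function $\chi$ is a multiple of a fractional Laplacian of $\phi$. It is real, smooth, radial about $1$, and $O(|\zeta|^{-p-4})$ at infinity. So $|\zeta|^q\chi$ is integrable. The moments of $\chi$ up to order $d$ vanish, because $\hat\chi=O(|\xi|^{p+2})$ at the origin. We claim that
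$$\int\chi(\zeta)|\zeta-w|^p\,dA(\zeta)=\phi(w).\tag{14}$$
The difference of the two sides has Fourier transform supported at $0$, so it is a polynomial. Subtracting the degree-$d$ Taylor polynomial of $\zeta\mapsto|\zeta-w|^p$ shows that the left side is $O(|w|^{p-q})$ at infinity. So the polynomial is zero.

Now consider the vector field $V(w)=\int\chi(\zeta)|\zeta-w|^p(\zeta-w)\,dA(\zeta)$. It is radial about $1$, and (14) gives $\operatorname{div}V=-(p+2)\phi$. The divergence theorem on $|w-1|<1$ yields
$$\int\chi(\zeta)|\zeta|^p\operatorname{Re}\zeta\,dA=\operatorname{Re}V(0)=\frac{p+2}{2\pi}\int\phi\,dA>0.$$

*The contradiction.* We have $\int\chi P\,dA=0$ and $\int\chi|\zeta|^p\,dA=\phi(0)=0$. So (13) gives, for some $c'>0$ and all small $\varepsilon>0$,
$$\int\chi(\zeta)S(\varepsilon\zeta)\,dA=-c'\varepsilon^{p+1}+O(\varepsilon^q)<0.$$
On the other hand, $\int\chi(\zeta)|u+\varepsilon\zeta v|^p\,dA\ge0$ for all $u,v$. This follows from (14) if $v\ne0$, and from $\int\chi\,dA=0$ if $v=0$. By Fubini's theorem, (5) is impossible. ∎

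**Proof of Theorem 4(b).** Suppose $N\le\varphi(|\Gamma_\cdot|^p)\le\kappa N$. Let $f_1,f_2$ first be polynomials vanishing at $0$. Take the measures representing $\lambda_M^{-1}N$ on the pair $E_Mf_1,E_Mf_2$. By Lemma 10 their masses stay bounded as $M\to\infty$. Since $E_M$ is linear, a weak-$*$ limit point $\nu$ satisfies
$$\int|\alpha u+\beta v|^p\,d\nu\le\|\Gamma_{\alpha f_1+\beta f_2}\|_p^p\le\kappa\int|\alpha u+\beta v|^p\,d\nu\qquad(\alpha,\beta\in\mathbb C).$$
Taylor approximation and the same compactness give such a measure for the rational pair of Proposition 11.

This last inequality involves neither $\varphi$ nor $N$. If it could hold with $\kappa$ arbitrarily close to $1$, one more weak-$*$ limit would give a representation (5). That contradicts Proposition 11. ∎
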